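\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theoremn}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\def\ZZ{\mathbf Z}\def\HH{\mathbb H}\def\ee{\mathbf e}
\def\oo{\mathfrak o}\def\pp{\mathfrak p}
\def\Aa{\mathcal A}\def\Ee{\mathcal E}\def\Hh{\mathcal H}
\def\Nn{\mathcal N}\def\Pp{\mathcal P}\def\Xx{\mathcal X}
\def\GL{\operatorname{GL}}\def\SO{\operatorname{SO}}\def\Sp{\operatorname{Sp}}
\def\Hom{\operatorname{Hom}}\def\Ind{\operatorname{Ind}}
\def\IRed{\operatorname{IRed}}\def\spr{\operatorname{spr}}\def\st{\operatorname{st}}
\def\la{\langle}\def\ra{\rangle}

\begin{document}

\title{On reducibility points and depth zero $L$-packets for classical groups}
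\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lust and Stevens computed, up to unramified twist, the reducibility points of a depth zero cuspidal representation of a classical group in odd residual characteristic. They deduced a description of the cuspidal members of a union of one, two or four $L$-packets. We give a shorter proof. The reducibility points come from two operators on a plane, whose eigenvalues are read from $p$-parts of character degrees. One calculation then covers all classical groups.
\end{abstract}

\maketitle

\section{Introduction}

The local Langlands correspondence for a classical group~\cite{Arthur} does not immediately say which parameter belongs to a cuspidal representation given by compact induction. In depth zero, DeBacker--Reeder~\cite{DR} constructed explicit packets for regular parameters. Lust and Stevens~\cite{LS} treated all depth zero cuspidal representations of classical groups, by computing points of reducibility of parabolic induction. Our purpose is to simplify the proof of their theorem.

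We first recall its statement. Let $F/F_0$ be an extension of degree at most two of nonarchimedean local fields of odd residual characteristic~$p$. Let $G^+$ be the isometry group of a nonzero nondegenerate $\varepsilon$-hermitian space $V$ over $F$, and $G$ its identity component, which need not be quasi-split. The split torus $\SO(1,1)$ is excluded. The natural representation of the dual group has dimension $N_V$, equal to $\dim V+1$ if $V$ is symplectic, to $\dim V-1$ if $V$ is odd orthogonal, and to $\dim V$ otherwise.

Cuspidal representations will always be irreducible. Let $\Aa^\sigma(F)$ be the set of (conjugate) self-dual cuspidal representations $\rho$ of the groups $\GL_{n_\rho}(F)$. The inertial class $[\rho]$ contains one other self-dual representation~$\rho'$. For $\pi$ a cuspidal representation of $G$, the normalized induced representation
\[
I(s)=\Ind\,\rho|\det|^s\otimes\pi
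\]
reduces for at most one real $s\ge0$~\cite{Sil}. Call it $s_\pi(\rho)$, and put $s_\pi(\rho)=0$ if there is none. The parameter of $\pi$ is expected to be
\begin{equation}\label{eq:param}
\varphi=\bigoplus_{\rho\in\Aa^\sigma(F)}\varphi_\rho\otimes
\bigl(\st_{2s_\pi(\rho)-1}\oplus\st_{2s_\pi(\rho)-3}\oplus\cdots\bigr).
\end{equation}
Here $\varphi_\rho$ is the parameter of $\rho$, $\st_m$ is the $m$-dimensional irreducible representation of $\operatorname{SL}_2(\mathbf C)$, and only positive indices occur. This is known for quasi-split groups in characteristic zero~\cite{Arthur,Mo}. As in~\cite{LS}, it is needed only to translate the results into statements about parameters, such as the following.

\begin{theoremn}[Lust--Stevens]\label{thm:one}
Let $G$ be symplectic, and grant~\eqref{eq:param}. For a tame parameter $\varphi$, let $\varphi'$ be obtained by exchanging the two ramified quadratic characters. The cuspidal members of $\Pi_\varphi\cup\Pi_{\varphi'}$ can be listed explicitly. Conversely, the pair $\{\varphi,\varphi'\}$ belonging to a depth zero cuspidal representation can be written down from its inducing data.
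\end{theoremn}

For general $G$, let $\IRed(\pi)$ be the multiset of pairs $([\rho],2s_\pi(\rho)-1)$ whose second entry is a positive integer. Let $e$ be the number of $\rho$ for which $s_\pi(\rho)$ is a positive integer. Put $e_0=1$ if one of these integers is odd, and $e_0=0$ otherwise. The \emph{expected number} of cuspidal representations in the packet of $\pi$ is $2^{e-e_0}$; for even orthogonal groups, this refers to representations of $G^+$ (see~\cite[\S9]{LS}).

The depth zero members of $\Aa^\sigma(F)$ form pairs $\rho_P,\rho_P'$, indexed by the irreducible self-dual polynomials $P$ over the residue field. A depth zero $\pi$ is induced from cuspidal representations of two finite classical groups. In Section~\ref{S:cusp} we read off from these two \emph{labels} $(x^{(1)}_P)_P$ and $(x^{(2)}_P)_P$, with entries in $\frac12\ZZ_{\ge0}$.

\begin{theoremn}[Lust--Stevens]\label{thm:main}
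Let $\pi$ be a depth zero cuspidal representation of $G$.
\begin{enumerate}
\item We have $\sum_{\rho\in\Aa^\sigma(F)}\lfloor s_\pi(\rho)^2\rfloor n_\rho=N_V$.
\item Only depth zero $\rho$ contribute to $\IRed(\pi)$, and
\[
\{s_\pi(\rho_P),s_\pi(\rho_P')\}=
\Bigl\{\tfrac12\bigl(x^{(1)}_P+x^{(2)}_P\bigr),\ \tfrac12\bigl|x^{(1)}_P-x^{(2)}_P\bigr|\Bigr\}.
\]
\item The cuspidal $\pi'$ with $\IRed(\pi')=\IRed(\pi)$ are those of depth zero whose labels are obtained by exchanging $x^{(1)}_P$ and $x^{(2)}_P$, for $P$ in an admissible set (see~\S\ref{SS:exch}). Their number, counted on $G^+$ if $V$ is even orthogonal, is $2^r\cdot2^{e-e_0}$, with $r\in\{0,1,2\}$ given by~\eqref{eq:r}.
\end{enumerate}
\end{theoremn}

The proof in~\cite{LS} reduces to finite groups by means of covers~\cite{MiS,Bl}. It then passes to similitude groups, where Jordan decomposition commutes with parabolic induction. The return to classical groups requires a study of extensions of cuspidal representations, involving Clifford groups, and the theorem is then checked family by family. Ohara~\cite{Oh} has since reduced depth zero Hecke algebra parameters to unipotent ones for arbitrary groups, using the structure theory of~\cite{M93,AFMO}, regular embeddings, and an invariance of the parameter under Clifford theory. For $p\ge5$, Arote--Mishra~\cite{AM} construct a Jordan decomposition commuting with parabolic induction for groups with any centre.

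Our argument differs in three ways. First, we work with full isometry groups and find the reducibility points directly from Jacquet's lemma (Section~\ref{S:red}). Second, we keep only the $p$-parts of character degrees. These are detected by Deligne--Lusztig characters, so Lusztig's multiplicity formula suffices, with no similitude groups and no commutation theorem (Section~\ref{S:param}). Third, the labels are normalized so that the dimension identity and the count each take one calculation (Sections~\ref{S:synth} and~\ref{S:packets}). This includes the orthogonal and ramified unitary counts, which are sketched in~\cite{LS}.

Several ideas are borrowed. The two operators are those of Morris~\cite{M93}, and their use to locate reducibility is that of Kutzko--Morris~\cite{KM} and Blondel~\cite{Bl}. Lemma~\ref{lem:quad} is essentially due to Howlett--Lehrer~\cite{HL}, and the invariance used at the end of its proof is a simple counterpart of Ohara's. The exchange of labels, and the use of reducibility to extend a representation to a full orthogonal group, come from~\cite{LS}.

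Theorem~\ref{thm:main} also asserts that certain representations $\rho$ and $\pi'$ of positive depth do not occur. For this alone we use the covers of~\cite{MiS}, as~\cite{LS} indicates for $\rho$; the deduction is in~\S\ref{SS:pos}.

\section{Notation and background}\label{S:not}

Let $\oo\supset\pp$ be the ring of integers of $F$ and its maximal ideal, $k/k_0$ the residue extension, and $q=|k|$. Fix a uniformizer $\varpi$, with $\overline\varpi=-\varpi$ if $F/F_0$ is ramified and $\overline\varpi=\varpi$ otherwise. We write $\HH$ for a hyperbolic plane, $m_p$ for the $p$-part of an integer $m$, and $R$, ${}^*R$ for parabolic induction and restriction in finite groups.

A nondegenerate space $U$ over $k$ is of one of four \emph{kinds}: unitary, symplectic, odd orthogonal or even orthogonal. A zero space keeps the kind of its Witt tower. Put $o(U)=1$ if $U$ is odd orthogonal, and $o(U)=0$ otherwise. Let $\Gamma^+(U)$ be the isometry group and $\Gamma(U)$ its identity component.

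For a lattice $L$ in $V$ put $L^\#=\{v:h(v,L)\subseteq\pp\}$, where $h$ is the form. We call $L$ \emph{almost self-dual} if $L\supseteq L^\#\supseteq\pp L$. Its \emph{residual spaces} are then $U_1=L/L^\#$ and $U_2=L^\#/\pp L$, with the forms induced by $h$ and $\varpi^{-1}h$. The stabilizer $K_L^+$ of $L$ in $G^+$ maps onto $\Gamma^+(U_1)\times\Gamma^+(U_2)$ with pro-$p$ kernel, and $G^+=GK_L^+$.

The Witt classes of $U_1,U_2$ depend only on $V$. The $G$-orbits of almost self-dual lattices correspond bijectively to the pairs of spaces in these classes with $\dim U_1+\dim U_2=\dim V$ (see~\cite{M91}). If $F=F_0$, both spaces are symplectic or both are orthogonal, like $V$. If $F/F_0$ is unramified quadratic, both are unitary. If it is ramified, one is symplectic and one is orthogonal.

\section{Depth zero cuspidal representations}\label{S:cusp}

\subsection{General linear groups}
Let $\Pp$ be the set of monic irreducible $P\in k[X]$ whose roots are nonzero and stable under $z\mapsto z^{-|k_0|}$, and put $n_P=\deg P$. Call $P$ \emph{exceptional} if $k=k_0$ and $P=X\pm1$. The other $P$ have even degree if $k=k_0$, and odd degree otherwise. Green's parametrization attaches to the $P\in\Pp$ the self-dual cuspidal representations $\tau_P$ of $\GL_{n_P}(k)$.

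A depth zero cuspidal representation $\rho$ of $\GL_n(F)$ is compactly induced from $F^\times\GL_n(\oo)$. It is determined by a cuspidal representation of $\GL_n(k)$ and the value $\omega_\rho(\varpi)$ of its central character. It is self-dual exactly when the former is some $\tau_P$ and $\omega_\rho(\varpi\overline\varpi)=1$. So each $P$ gives two self-dual representations $\rho_P,\rho_P'$, with opposite values of $\omega_\rho(\varpi)$.

\subsection{Finite classical groups}
Let $\Gamma$ be a connected finite reductive group and $t$ a semisimple element of the dual group $\Gamma^*$. Let $C\supseteq H$ be the groups of rational points of its centralizer and connected centralizer. By a torus we mean a rational maximal torus.

\begin{theorem}[{\cite[Proposition~5.1]{L88}; see~\cite[13.23--24]{DM}, \cite[3.2.22]{GM}}]\label{thm:JD}
There is a surjection $\chi\mapsto\chi^\flat$ from the rational series $\Ee(\Gamma,t)$ to the set of sums of $C$-orbits of unipotent characters of $H$. The fibre over an orbit of size $m$ has $[C:H]/m$ elements. Moreover:
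\begin{enumerate}
\item $\la\chi,R_T^\Gamma(t)\ra=\epsilon\la\chi^\flat,R_T^H(1)\ra$ for each torus $T$ of $H$, where $\epsilon$ is $-1$ to the difference of the split ranks of $\Gamma$ and $H$;
\item $\chi(1)_p=\chi^\flat(1)_p$;
\item $\chi$ is cuspidal if and only if the constituents of $\chi^\flat$ are cuspidal and the centres of $H$ and $\Gamma^*$ have the same split rank.
\end{enumerate}
\end{theorem}

Take $\Gamma=\Gamma(U)$, with $U$ not a split orthogonal plane, and let $\tau\in\Ee(\Gamma,t)$ be cuspidal. By~(iii), the characteristic polynomial of $t$ on the natural module of $\Gamma^*$ is $\prod_{P\in\Pp}P^{a_P}$, times an extra factor $X-1$ if $U$ is symplectic. Then $H=\prod_PH_P$, with factors as in the following table. Its last column defines a set $\Xx_P(U)$, which depends only on $P$ and the kind of $U$.
\[
\begin{array}{l|l|l}
&H_P&\Xx_P(U)\\ \hline
P\text{ not exceptional}&\mathrm U_{a_P}(q^{n_P/2})&\frac12+\ZZ_{\ge0}\\
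P=X\pm1,\ U\text{ odd orthogonal}&\Sp_{a_P}(q)&1+2\ZZ_{\ge0}\\
P=X-1,\ U\text{ symplectic}&\SO_{a_P+1}(q)&1+2\ZZ_{\ge0}\\
\text{other exceptional cases}&\SO^\pm_{a_P}(q)&2\ZZ_{\ge0}
\end{array}
\]

\begin{theorem}[{\cite{L77}, \cite[Table~II]{L78}}]\label{thm:unip}
The group $H_P$ has anisotropic centre and a cuspidal unipotent character $u$ if and only if
\[
a_P=\lfloor x_P^2/2\rfloor\quad\text{for some }x_P\in\Xx_P(U)
\]
and, in the last row, its sign is $(-1)^{x_P/2}$. Then $u$ and $x_P$ are unique. Induce $1\otimes u$ from $\GL_1(q^{n_P})\times H_P$ to the next group in the Witt tower of $H_P$. The result is irreducible if $x_P=0$; otherwise it has two constituents, whose degrees have ratio $q^{n_Px_P}$.
\end{theorem}

We call $x=(x_P)$ the \emph{label} of $\tau$, and also of any irreducible representation of $\Gamma^+(U)$ above $\tau$ (which we again call cuspidal). It satisfies
\begin{equation}\label{eq:dim}
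\sum_P\lfloor x_P^2/2\rfloor n_P=\dim U-o(U).
\end{equation}
Put $\nu(y)=\lfloor y^2/2\rfloor$ for $y\in\frac12+\ZZ$, and $\nu(y)=y/2$ for $y\in2\ZZ$. If $U$ is unitary or even orthogonal, then also
\begin{equation}\label{eq:witt}
\sum_P\nu(x_P)\text{ is even if and only if $U$ is hyperbolic.}
\end{equation}
For unitary $U$ this follows from~\eqref{eq:dim}. For even orthogonal $U$, multiply the signs of the primary subspaces of $t$; for non-exceptional $P$ the sign is $(-1)^{a_P}$.

Conversely, any family $x_P\in\Xx_P(U)$ satisfying these conditions is a label. One builds $t$ as the orthogonal sum of its primary parts; for symplectic $U$, the discriminant of the $1$-eigenspace is chosen to fit. This $t$ is unique up to an isometry of the natural module. Note that the two conditions have no solution for a split orthogonal plane.

\subsection{Classical groups over $F$}\label{SS:class}
Let $L$ be almost self-dual, with neither $U_i$ a split orthogonal plane. Take an irreducible representation of $K_L^+\cap G$ above the inflation of a cuspidal representation $\tau_1\otimes\tau_2$ of $\Gamma(U_1)\times\Gamma(U_2)$. Its compact induction $\pi$ is cuspidal of depth zero. Every depth zero cuspidal representation arises so, from data unique up to conjugacy~\cite{MP,M99}. The labels $x^{(1)},x^{(2)}$ of $\pi$ are those of $\tau_1,\tau_2$.

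Since $G^+=GK_L^+$, Clifford theory gives the same statement for $G^+$. Its depth zero cuspidal representations $\pi^+$ correspond bijectively to triples $(L,\tau_1^+,\tau_2^+)$ up to conjugacy, with $\tau_i^+$ a cuspidal representation of $\Gamma^+(U_i)$.

\section{Reducibility of parabolic induction}\label{S:red}

Define the \emph{spread} $\spr(\Xi)$ of a character $\Xi$ of a finite group as the largest value of $\chi(1)_p$ divided by the smallest, where $\chi$ runs over its irreducible constituents. As $p$ is odd, restriction to a subgroup of index two preserves the spread.

We use the following remark over both $k$ and $F$. Let $W,W'$ be totally isotropic subspaces of equal dimension, with $W^\perp/W$ not a split orthogonal plane. The stabilizer of $W'$ cuts out a proper parabolic subgroup in the Levi quotient of the stabilizer of $W$, unless $W'=W$ or $W'$ is in duality with $W$. So, in a full isometry group and for cuspidal data, only two double cosets contribute to Mackey's formula or to the geometric lemma~\cite[5.2]{BZ}.

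Let $\pi$ be as in~\S\ref{SS:class}, and choose $\pi^+$ above it. Fix $P\in\Pp$, put $n=n_P$, and define $y_i\ge0$ by
\[
q^{ny_i}=\spr R(\tau_P\otimes\tau_i),
\]
the induction being to $\Gamma(U_i\oplus n\HH)$.

\begin{lemma}\label{lem:quad}
The representation $R(\tau_P\otimes\tau_i^+)$ of $\Gamma^+(U_i\oplus n\HH)$ has an endomorphism $T_i$, supported on the open double coset, with
\[
(T_i-q^{ny_i/2})(T_i+q^{-ny_i/2})=0.
\]
\end{lemma}

\begin{proof}
Let $\Nn$ be the unipotent radical of the parabolic subgroup, and let $w$ exchange the two halves of $n\HH$ and fix $U_i$ pointwise. Then $w$ normalizes $\theta=\tau_P\otimes\tau_i^+$. By the remark, $R\theta$ is a sum of two inequivalent irreducible representations, of degrees $d_1\le d_2$.

Extend $\theta$ to the group generated by $w$ and the Levi subgroup, and put
\[
Tf(g)=\sum_{u\in\Nn}\theta(w)f(w^{-1}ug).
\]
Evaluating at $1$ on functions supported on the parabolic subgroup shows that $T^2-|\Nn|$ is a multiple of $T$. Thus the eigenvalues satisfy $t_1t_2=-|\Nn|$. They are algebraic integers, since $\theta$ can be realized over the algebraic integers. Also $T$ has trace zero, so $d_2/d_1=-t_1/t_2$. Hence $t_1^2$ and $t_2^2$ are rational integers with product $|\Nn|^2$, and $d_2/d_1=t_1^2/|\Nn|$ is a power of $p$.

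It follows that $d_2/d_1=\spr R\theta$. The restriction of $R\theta$ to $\Gamma(U_i\oplus n\HH)$ is a sum of conjugates of $R(\tau_P\otimes\tau_i)$, so this spread is $q^{ny_i}$. Now rescale $T$.
\end{proof}

\begin{proposition}\label{prop:red}
We have $\{s_\pi(\rho_P),s_\pi(\rho_P')\}=\{\frac12(y_1+y_2),\frac12|y_1-y_2|\}$.
\end{proposition}

\begin{proof}
Write $V\oplus n\HH=W^-\oplus V\oplus W^+$, with dual bases $v_j^\pm$ of $W^\pm$ spanning lattices $\Lambda^\pm$. Let $G_n^+$ be its isometry group, and $Q=MN$ the stabilizer of $W^-$, with $M=\GL_n(F)\times G^+$. For $\rho\in\{\rho_P,\rho_P'\}$ and real $s$, put
\[
\xi_s=\rho|\det|^s\otimes\pi^+,\qquad I^+(s)=\Ind_Q^{G_n^+}\xi_s.
\]
By the remark, the normalized Jacquet module lies in an exact sequence
\begin{equation}\label{eq:jac}
0\to\xi_{-s}\to I^+(s)_N\to\xi_s\to0,
\end{equation}
where the surjection is evaluation at $1$.

Only $s\ne0$ matters for the definition of $s_\pi(\rho)$. The restriction of $I^+(s)$ to the identity component is $I(s)$, or the sum of $I(s)$ and a conjugate. So $I(s)$ is semisimple if and only if $I^+(s)$ is. For $s\ne0$, both have only scalar endomorphisms, by~\eqref{eq:jac} and Frobenius reciprocity. They are therefore reducible for the same $s\ne0$, and we study $I^+(s)$.

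\smallskip
\emph{Two operators.} Let $K_1,K_2\subset G_n^+$ be the stabilizers of the almost self-dual lattices
\[
\Lambda^-\oplus L\oplus\Lambda^+,\qquad\Lambda^-\oplus L\oplus\pp\Lambda^+.
\]
The residual spaces of the $i$th lattice are those of $L$, with $n\HH$ added to $U_i$. Let $K_i^1$ be the kernel of the action of $K_i$ on them. In each $K_i$, the group $J=K_1\cap K_2$ is the inverse image of a parabolic subgroup with Levi factor $\GL_n(k)\times\Gamma^+(U_1)\times\Gamma^+(U_2)$. This parabolic subgroup is the reduction of $Q$ for $i=1$, and of its opposite $MN^-$ for $i=2$. Hence $J\cap N^-\subseteq K_1^1$ and $J\cap N\subseteq K_2^1$. By the Iwahori decomposition, the kernel of the map from $J$ to the Levi factor is
\[
J^1=(J\cap N^-)(J^1\cap M)(J\cap N)=K_1^1K_2^1.
\]

Let $\lambda$ be the inflation of $\tau_P\otimes\tau_1^+\otimes\tau_2^+$ to $J$. For an admissible representation $Y$ of $G_n^+$, put
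\[
\Hh(Y)=\Hom_J(\lambda,Y)=\Hom_{K_i}(\Ind_J^{K_i}\lambda,Y).
\]
This functor is exact, and Lemma~\ref{lem:quad} gives invertible operators $T_1,T_2$ on it. Define $w_i\in K_i$, trivial on $V$, by
\[
w_1:\ v_j^-\mapsto v_j^+,\ \ v_j^+\mapsto\varepsilon v_j^-;\qquad
w_2:\ v_j^-\mapsto\varpi v_j^+,\ \ v_j^+\mapsto\varepsilon\overline\varpi^{-1}v_j^-.
\]
If $\ee$ denotes averaging over $J^1$, then $T_i\phi=\ee w_i\phi A_i$, where $A_i$ intertwines $\lambda|_{J\cap M}$ with its conjugate by $w_i$. The element $\zeta=w_1w_2$ is the scalar $\varepsilon\varpi$ of $\GL_n(F)$. It is central in $M$, so $A_2A_1$ is a scalar. As $w_i$ normalizes $K_i^1$ and $J^1=K_1^1K_2^1$, we have $\ee w_1\ee w_2\ee=\ee\zeta\ee$. Thus $T_1T_2$ is a fixed nonzero multiple of $\ee\zeta$.

By Jacquet's lemma~\cite[\S\S3.3, 4.1]{Cas}, the map $Y^{J^1}\to(Y_N)^{J^1\cap M}$ is onto, it carries $\ee\zeta$ to a fixed multiple of $\zeta$, and $\ee\zeta$ is nilpotent on its kernel. Since $T_1T_2$ is invertible,
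\begin{equation}\label{eq:iso}
\Hh(Y)\simeq\Hom_{J\cap M}(\lambda,Y_N).
\end{equation}

\smallskip
\emph{The plane.} The representation $\lambda|_{J\cap M}$ occurs once in $\xi_{\pm s}$, because the compact inductions giving $\rho$ and $\pi^+$ are irreducible. So $\Hh_s=\Hh(I^+(s))$ has dimension two. Let $\ell_s\subset\Hh_s$ be the line killed by evaluation at $1$. By~\eqref{eq:jac}, $T_1T_2$ acts on $\ell_s$ by $\mu=c_\rho q^{ns}$, and on $\Hh_s/\ell_s$ by $c_\rho q^{-ns}$. Here $c_\rho$ is a fixed multiple of $\omega_\rho(\varpi)$, so $c_{\rho'}=-c_\rho$.

Take $\phi\ne0$ in $\Hh_s$ with values in the functions supported on $QJ$; then $\phi\notin\ell_s$. The values of $\psi=T_1\phi$ are supported on $QJw_1J$. This set does not contain $1$, since $Q\cap K_1\subseteq J$, so $\psi$ spans $\ell_s$. From $T_1T_2\psi=\mu\psi$ we obtain
\[
T_1\phi=\psi,\qquad T_2\psi=\mu\phi.
\]
In particular $\ell_s$ is not stable under $T_1$, and neither $T_i$ is scalar. Hence $\det T_i=-1$, which gives $c_\rho^2=1$.

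For $\alpha_i\in\{q^{ny_i/2},-q^{-ny_i/2}\}$, the $\alpha_1$-eigenline of $T_1$ is spanned by $\phi+\alpha_1\psi$, and the $\alpha_2$-eigenline of $T_2$ by $\psi+\alpha_2\mu\phi$. They coincide exactly when $\alpha_1\alpha_2\mu=1$. So $T_1$ and $T_2$ have a common eigenline if and only if
\[
s=\pm\tfrac12(y_1+c_\rho y_2).
\]

\smallskip
\emph{Reducibility.} It remains to show that, for $s\ne0$, a common eigenline exists if and only if $I^+(s)$ is reducible.

Let $Y$ be a proper nonzero subrepresentation. By Frobenius reciprocity $Y_N$ maps onto $\xi_s$, so $\Hh(Y)\ne0$ by~\eqref{eq:iso}. The same argument applies to the contragredient of $I^+(s)/Y$, which embeds in $\Ind\xi_s^\vee$, and gives $\Hh(I^+(s)/Y)\ne0$. So $\Hh(Y)$ is a common eigenline.

Suppose instead that $I^+(s)$ is irreducible. The sequence~\eqref{eq:jac} splits, as its ends have different central characters. So $I^+(s)$ embeds in $I^+(-s)$, and $\Hh_s\simeq\Hh_{-s}$. The two eigenlines of $T_1T_2$ are then $\ell_s$ and $\ell_{-s}$, and neither is stable under $T_1$.
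\end{proof}

\section{Computation of parameters}\label{S:param}

A class function is \emph{uniform} if it is a linear combination of Deligne--Lusztig characters. Let $H$ be a product of connected finite classical groups in odd characteristic. We need three standard facts about its unipotent characters $u$.
\begin{enumerate}
\item[(a)] The sum $\sum_uu(1)u$ is uniform, because the regular character is~\cite[Chapter~12]{DM}.
\item[(b)] The span of the $R_T^H(1)$ has a basis each member of which involves characters from only one family~\cite[4.23]{L84}.
\item[(c)] The number $u(1)_p$ is constant on each family~\cite[4.26]{L84}. (This uses that $p$ is odd, the denominators of the degree polynomials being powers of $2$.)
\end{enumerate}
By~(b), the projection of the sum in~(a) to any family is uniform. By~(c), it follows that
\begin{equation}\label{eq:fj}
f_j=\sum_{u(1)_p=p^j}u(1)u\quad\text{is uniform, for every }j\ge0.
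\end{equation}

\begin{proposition}\label{prop:spr}
Let $\tau$ be a cuspidal representation of $\Gamma(U)$ with label $x$. For every $P\in\Pp$, we have $\spr R(\tau_P\otimes\tau)=q^{n_Px_P}$.
\end{proposition}

\begin{proof}
Put $\Gamma=\Gamma(U\oplus n_P\HH)$ and $M=\GL_{n_P}(k)\times\Gamma(U)$, and let $\theta=\tau_P\otimes\tau$ lie in $\Ee(M,t)$. The constituents of $R\theta$ lie in $\Ee(\Gamma,t)$. Let $C\supseteq H$ be the centralizers of $t$ in $\Gamma^*$, as in Theorem~\ref{thm:JD}, and $C_M\supseteq H_M$ those in $M^*$. Then $[C:H]\le2$, and $H_M$ is a Levi factor of a rational parabolic subgroup of $H$. So the sign $\epsilon$ is the same for $\Gamma$ and for $M$.

The function $f_j$ on $H$ is $C$-invariant. By~\eqref{eq:fj} we can write
\[
f_j=\sum_Tc_TR_T^H(1),\qquad\text{and we put}\qquad g_j=\epsilon\sum_Tc_TR_T^\Gamma(t).
\]
Here $T$ runs over all tori of $H$, and $c_T$ is chosen constant on $C$-orbits. For $\chi\in\Ee(\Gamma,t)$ we have $\la\chi,g_j\ra=\la\chi^\flat,f_j\ra$. This is positive if $\chi(1)_p=p^j$, and zero otherwise.

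The Mackey formula for a Levi subgroup and a torus~\cite[11.13]{DM} reads, in dual terms,
\[
{}^*R\,R_T^\Gamma(t)=\frac1{|M^*|}\sum_{g\in\Gamma^*,\ {}^gT\subseteq M^*}R^M_{{}^gT}({}^gt).
\]
The terms in the series $\Ee(M,t)$ are those with $g\in M^*C$. So the component of ${}^*Rg_j$ in this series is
\[
\epsilon\,[C:C_M]\sum_{T\subseteq M^*}c_TR_T^M(t).
\]
The same formula in $H$ gives ${}^*Rf_j=[H:H_M]\sum_{T\subseteq M^*}c_TR_T^{H_M}(1)$. By adjunction and Theorem~\ref{thm:JD}(i) for $M$,
\[
\frac{\la R\theta,g_j\ra}{[C:C_M]}=\frac{\la R\theta^\flat,f_j\ra}{[H:H_M]}.
\]
Thus $p^j$ is the $p$-part of the degree of a constituent of $R\theta$ if and only if the same holds for $R\theta^\flat$. In particular, the two spreads agree.

Finally, $\theta^\flat$ is the unique cuspidal unipotent character of $H_M=\GL_1(q^{n_P})\times\prod_{P'}H_{P'}$. The group $H$ is obtained by replacing $\GL_1(q^{n_P})\times H_P$ with the next group in the Witt tower of $H_P$. So $\spr R\theta^\flat=q^{n_Px_P}$, by Theorem~\ref{thm:unip}.
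\end{proof}

For a label $x$, let $z(x)$ be the number of $P$ such that $x_P$ is a positive even integer.

\begin{corollary}\label{cor:count}
The group $\Gamma^+(U)$ has $2^{z(x)+o(U)}$ cuspidal representations with label $x$. If $U$ is orthogonal, they are fixed by twisting with $\det$ if and only if $z(x)+o(U)=0$.
\end{corollary}

\begin{proof}
Let $t$ correspond to $x$. By Theorems~\ref{thm:JD} and~\ref{thm:unip}, its series contains $[C:H]$ cuspidal representations. If $U$ is not even orthogonal, then $x$ determines the class of $t$, and $[C:H]=2^{z(x)}$. The claim follows, since $\Gamma^+(U)=\Gamma(U)\times\{\pm1\}$ for odd orthogonal $U$.

Let $U$ be even orthogonal; the case $U=0$ is trivial. If $z(x)=0$, the centralizer of $t$ in the full orthogonal group is connected. There are then two classes of $t$, each giving one cuspidal representation. These two are exchanged by $\Gamma^+(U)$, and induce to a single irreducible representation.

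If $z(x)>0$, there is one class of $t$, and $[C:H]=2^{z(x)-1}$. It suffices to show that each cuspidal $\tau$ in its series extends to $\Gamma^+(U)$. Choose an exceptional $P$ with $x_P>0$. By Proposition~\ref{prop:spr}, $R(\tau_P\otimes\tau)$ is reducible. So $\tau_P\otimes\tau$ is fixed by the nontrivial element of the relative Weyl group. That element has determinant $-1$ on $\HH$, hence also on $U$, and so $\tau$ is stable under $\Gamma^+(U)$.
\end{proof}

\section{Synthesis}\label{S:synth}

\subsection{The sum in depth zero}\label{SS:sum}
Propositions~\ref{prop:red} and~\ref{prop:spr} give the formula in Theorem~\ref{thm:main}(ii). Write $s_P\ge s_P'$ for its two values. They lie in $\frac12\ZZ$, so their squares have fractional part at most $\frac14$, and
\[
\lfloor s_P^2\rfloor+\lfloor s_P'^{\,2}\rfloor=\lfloor s_P^2+s_P'^{\,2}\rfloor
=\Bigl\lfloor\tfrac12\bigl(x^{(1)}_P\bigr)^2+\tfrac12\bigl(x^{(2)}_P\bigr)^2\Bigr\rfloor.
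\]
The fractional part of $y^2/2$ is $\frac18$, $0$ or $\frac12$, according as $y$ is in $\frac12+\ZZ$, even or odd. So the right side is $\sum_i\lfloor(x_P^{(i)})^2/2\rfloor$, plus $1$ if both $x^{(i)}_P$ are odd. Let $b$ be the number of $P$ for which both are odd; these have degree one. Put $o=o(U_1)+o(U_2)$. By~\eqref{eq:dim},
\begin{equation}\label{eq:sum}
\sum_P\bigl(\lfloor s_P^2\rfloor+\lfloor s_P'^{\,2}\rfloor\bigr)n_P=\dim V-o+b=N_V.
\end{equation}
The last equality is read from the following table, in which ``even'' and ``odd'' refer to orthogonal spaces.
\begin{equation}\label{eq:kinds}
\begin{array}{l|c|c|c}
\text{kinds of }U_1,U_2&o&b&N_V-\dim V\\ \hline
\text{unitary, unitary}&0&0&0\\
\text{even, even or symplectic}&0&0&0\\
\text{even, odd}&1&0&-1\\ \hline
\text{symplectic, symplectic}&0&1&1\\
\text{symplectic, odd}&1&1&0\\
\text{odd, odd}&2&2&0
\end{array}
\end{equation}

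\subsection{Positive depth}\label{SS:pos}
In this subsection, $\pi$ is a cuspidal representation of $G$, $\rho\in\Aa^\sigma(F)$, and exactly one of them has depth zero. Their types are built on skew elements $\beta_\pi$ and $\beta_\rho$, each of which vanishes exactly in depth zero~\cite{S,MiS}. The involution extends to the field $E=F[\beta_\rho]$, with $\overline{\beta_\rho}=-\beta_\rho$. Put $V_E=0$ if $\pi$ has depth zero. Put $V_E=\ker\beta_\pi$ if $\rho$ has depth zero, in which case $E=F$.

The type of $\pi$ provides an almost self-dual lattice in the $E$-space $V_E$, with residual spaces $U_i$, and cuspidal representations $\tau_i$ of $\Gamma(U_i)$. Let $x^{(i)}$ be their labels. The type of $\rho$ provides a self-dual cuspidal representation $\tau_P$ of $\GL_m(k_E)$, where $m=n_\rho/[E:F]$. All beta-extensions are normalized to have determinant of $p$-power order.

\begin{theorem}[{\cite[Theorem~1.2 and \S6.3]{MiS}, \cite[Proposition~3.12]{Bl}}]\label{thm:cover}
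There are $y_1,y_2\ge0$ with $\{s_\pi(\rho),s_\pi(\rho')\}=\{\frac12|y_1\pm y_2|\}$ and the following property. Either $y_i=0$, or $|k_E|^{my_i}$ is a power of $p$ equal to the ratio of the degrees of the two constituents of $R(\chi_i\cdot(\tau_P\otimes\tau_i))$. Here $\chi_i$ is a character of order at most two, which compares two beta-extensions and does not depend on $\tau_P$.
\end{theorem}

The bound on the order of $\chi_i$ holds in our normalization by comparison of determinants, as in~\cite[\S3]{BHS}. Indeed, compatible beta-extensions are related by inductions of $p$-power index, and such an induction changes a determinant only by transfer and a signature.

Twisting by a quadratic character multiplies a semisimple parameter by $\pm1$. So Proposition~\ref{prop:spr} gives
\begin{equation}\label{eq:bound}
y_i\le x^{(i)}_{P_i},
\end{equation}
where the roots of $P_i$ are those of $P$ multiplied by a sign determined by $\chi_i$.

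\begin{corollary}\label{cor:pos}
\begin{enumerate}
\item If $\pi$ has depth zero and $\rho$ has positive depth, then $s_\pi(\rho)\le\frac12$.
\item If $\pi$ has positive depth, the sum of $\lfloor s_\pi(\rho)^2\rfloor n_\rho$ over the depth zero $\rho\in\Aa^\sigma(F)$ is less than $N_V$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The involution on $E$ is nontrivial. So the zero spaces $U_1,U_2$ are both unitary, or one is symplectic and one is even orthogonal. The numbers $x^{(i)}_{P_i}$ are therefore both $\frac12$, or one is $0$ and the other at most $1$. Hence $y_1+y_2\le1$.

(ii) Here $\chi_i$ depends on $\rho$ only through $n_\rho$, so $P\mapsto P_i$ is a permutation of $\Pp$ which preserves degrees. By~\eqref{eq:bound},
\[
\lfloor s_\pi(\rho_P)^2\rfloor+\lfloor s_\pi(\rho_P')^2\rfloor
\le\Bigl\lfloor\tfrac12\bigl(x^{(1)}_{P_1}\bigr)^2+\tfrac12\bigl(x^{(2)}_{P_2}\bigr)^2\Bigr\rfloor.
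\]
The two sets $\{P:x_P^{(i)}\text{ odd}\}$ are nested. So both entries on the right are odd for at most $b$ polynomials $P$, where $b$ now refers to $V_E$. Summing as in~\eqref{eq:sum} gives the bound $N_{V_E}$. Now $V_E\ne V$. In the orthogonal case its codimension is even, being the rank of the alternating form $h(\beta_\pi\cdot,\cdot)$. Hence $N_{V_E}<N_V$.
\end{proof}

Corollary~\ref{cor:pos}(i) and~\S\ref{SS:sum} complete the proof of parts (i) and (ii) of Theorem~\ref{thm:main}.

\section{$L$-packets and an example}\label{S:packets}

\subsection{Exchanging labels}\label{SS:exch}
Let $\pi$ have depth zero. By~\eqref{eq:sum} and Corollary~\ref{cor:pos}(ii), any cuspidal $\pi'$ with $\IRed(\pi')=\IRed(\pi)$ also has depth zero.

The multiset $\IRed(\pi)$ records those of $s_P,s_P'$ which are at least $1$. It determines the others too, since the unordered pair of classes of $s_P,s'_P$ modulo $\ZZ$ depends only on the sets $\Xx_P(U_i)$, hence only on $P$ and $V$. Thus knowing $\IRed(\pi)$ is equivalent to knowing all the unordered pairs
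\begin{equation}\label{eq:pairs}
\{x^{(1)}_P,x^{(2)}_P\}=\{s_P+s_P',\ s_P-s_P'\}.
\end{equation}
The labels of $\pi'$ are therefore obtained by exchanging $x^{(1)}_P$ and $x^{(2)}_P$ for $P$ in a unique subset $A$ of the finite set
\[
S=\{P:\ x^{(1)}_P\ne x^{(2)}_P,\ \Xx_P(U_1)=\Xx_P(U_2)\}.
\]
Let $S_0$ be the set of $P\in S$ for which $s_P$ or $s_P'$ is an odd integer. Say that $V$ is \emph{constrained} if some $U_i$ is unitary or even orthogonal; these are the first three rows of~\eqref{eq:kinds}. Call $A$ \emph{admissible} if $V$ is unconstrained or $|A\cap S_0|$ is even.

\begin{lemma}\label{lem:adm}
The exchanged families are the labels of a depth zero cuspidal representation of $G$ if and only if $A$ is admissible.
\end{lemma}

\begin{proof}
Through~\eqref{eq:dim}, the exchanged families prescribe two dimensions with sum $\dim V$. By Sections~\ref{S:not} and~\ref{S:cusp}, we need spaces of these dimensions in the Witt classes of the $U_i$, satisfying~\eqref{eq:witt} where it applies. For a symplectic or odd orthogonal class this is automatic. For a unitary or even orthogonal class, it holds exactly when the parity of $\sum_P\nu(x_P^{(i)})$ is unchanged.

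An exchange at $P$ alters this sum by $\pm(\nu(x_P^{(1)})-\nu(x_P^{(2)}))$. For non-exceptional $P$ this is $\pm2s_Ps_P'$, which has the parity of the one integer among $s_P,s_P'$. For exceptional $P$, both entries are even and it is $\pm s_P'$, with $s_P'\equiv s_P\pmod2$. In either case it is odd exactly when $P\in S_0$.
\end{proof}

\subsection{Counting}
If $V$ is constrained, no $P$ outside $S$ gives an odd integer $s_P$ or $s_P'$. So $S_0$ is nonempty exactly when $e_0=1$. If $V$ is unconstrained, then $s_P,s_P'$ are integers with odd sum for $P=X-1$, so $e_0=1$. Put $\kappa=0$ in the first case and $\kappa=1$ in the second. In both cases there are $2^{|S|-e_0+\kappa}$ admissible sets.

The number $z=z(x^{(1)})+z(x^{(2)})$ is unchanged by exchanges. By~\S\ref{SS:class} and Corollary~\ref{cor:count}, each admissible set gives $2^{z+o}$ representations of $G^+$.

Let $d\le2$ be the number of exceptional $P$ with $x^{(1)}_Px^{(2)}_P\ne0$. The contribution of a single $P$ to our various counts is as follows. Here $\delta$ is $1$ if $x^{(1)}_P\ne x^{(2)}_P$, $\eta$ is $1$ if $x^{(1)}_Px^{(2)}_P\ne0$, and each is $0$ otherwise.
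\[
\begin{array}{l|cc|ccc}
x^{(1)}_P,\ x^{(2)}_P&|S|&z&e&d&b\\ \hline
\text{both in }\frac12+\ZZ&\delta&0&\delta&0&0\\
\text{both odd}&\delta&0&1+\delta&1&1\\
\text{both even, }\eta=1&\delta&2&1+\delta&1&0\\
\text{both even, }\eta=0&\delta&\delta&2\delta&0&0\\
\text{of opposite parity}&0&\eta&0&\eta&0
\end{array}
\]
In every row $|S|+z=e+d-2b$. So the total number of representations of $G^+$ is
\[
2^{e-e_0}\cdot2^{\,d-2b+o+\kappa}.
\]

For orthogonal $V$, Corollary~\ref{cor:count} shows that these representations are fixed by twisting with $\det$ exactly when $z+o=0$. Passing from $G^+$ to $G$ therefore doubles the number if $z+o=0$, and halves it otherwise. In particular it is halved for odd orthogonal $V$. Inserting the values from~\eqref{eq:kinds}, we find that the number in Theorem~\ref{thm:main}(iii) is $2^r\cdot2^{e-e_0}$, where
\begin{equation}\label{eq:r}
r=\begin{cases}
d-1&\text{if $U_1,U_2$ are both symplectic or both odd orthogonal,}\\
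d&\text{otherwise.}
\end{cases}
\end{equation}
In the first case $d\ge b\ge1$, so always $r\in\{0,1,2\}$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Symplectic groups}
We deduce Theorem~\ref{thm:one}. Let $\pi$ have depth zero. To write down~\eqref{eq:param}, we must assign $s_P,s_P'$ to $\rho_P,\rho_P'$.

Suppose $n_P>1$. The two parameters are induced from characters of the unramified extension of degree $n_P$. On its subfield of index two, one character is trivial and the other is unramified quadratic. So one parameter is orthogonal and the other symplectic. As $\varphi$ is orthogonal, the integer among $s_P,s_P'$ belongs to the orthogonal one whenever this pair contributes to $\varphi$.

For $P=X+1$, the integers $s_P,s_P'$ have the same parity, so both assignments give the same determinant. For $P=X-1$ they have opposite parity, so exactly one assignment gives $\det\varphi=1$. This determines $\{\varphi,\varphi'\}$ from the unordered pairs~\eqref{eq:pairs}.

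Conversely, let $\varphi$ be tame. If it does not have the shape~\eqref{eq:param}, then $\Pi_\varphi\cup\Pi_{\varphi'}$ has no cuspidal member. If it does, read off $s_P\ge s_P'$ from it, giving an absent $\varphi_\rho$ the value $0$ if it is orthogonal and $\frac12$ if it is symplectic. By Corollary~\ref{cor:pos}(ii), the cuspidal members of the union have depth zero. By the above, they are exactly those whose labels satisfy~\eqref{eq:pairs}.

\begin{example}
We recover an example of~\cite[\S9]{LS}. Let $V$ be orthogonal of dimension $20$, with $U_1,U_2$ both non-split of dimension $10$. Take $(x^{(1)}_P,x^{(2)}_P)$ to be $(4,2)$ for $P=X-1$, and $(2,4)$ for $P=X+1$. Both polynomials give $\{s_P,s_P'\}=\{3,1\}$, so $e=4$, $e_0=1$ and $d=2$. Here $S=S_0=\{X\pm1\}$, and the admissible sets are $\varnothing$ and $S$. Each gives $2^4$ representations of $G^+$. The total, $32$, is four times the expected number $8$, and these representations restrict to $16$ representations of $G$.
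\end{example}

\begin{thebibliography}{99}

\bibitem{AFMO} J.~D. Adler, J. Fintzen, M. Mishra and K. Ohara. Structure of Hecke algebras arising from types. arXiv:2408.07801.

\bibitem{AM} P. Arote and M. Mishra. Pinned Jordan decomposition and Harish-Chandra induction for finite reductive groups. arXiv:2605.03036.

\bibitem{Arthur} J. Arthur. \emph{The endoscopic classification of representations}. Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem{BZ} I.~N. Bernstein and A.~V. Zelevinsky. Induced representations of reductive $p$-adic groups, I. \emph{Ann. Sci. \'Ecole Norm. Sup.} 10:441--472, 1977.

\bibitem{Bl} C. Blondel. Repr\'esentation de Weil et $\beta$-extensions. \emph{Ann. Inst. Fourier} 62:1319--1366, 2012.

\bibitem{BHS} C. Blondel, G. Henniart and S. Stevens. Jordan blocks of cuspidal representations of symplectic groups. \emph{Algebra Number Theory} 12:2327--2386, 2018.

\bibitem{Cas} W. Casselman. \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}. Notes, 1995.

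\bibitem{DR} S. DeBacker and M. Reeder. Depth-zero supercuspidal $L$-packets and their stability. \emph{Ann. of Math.} 169:795--901, 2009.

\bibitem{DM} F. Digne and J. Michel. \emph{Representations of finite groups of Lie type}. Cambridge University Press, 1991.

\bibitem{GM} M. Geck and G. Malle. \emph{The character theory of finite groups of Lie type}. Cambridge University Press, 2020.

\bibitem{HL} R.~B. Howlett and G.~I. Lehrer. Induced cuspidal representations and generalised Hecke rings. \emph{Invent. Math.} 58:37--64, 1980.

\bibitem{KM} P. Kutzko and L. Morris. Level zero Hecke algebras and parabolic induction: the Siegel case for split classical groups. \emph{Int. Math. Res. Not.}, Art. ID 97957, 2006.

\bibitem{LS} J. Lust and S. Stevens. On depth zero $L$-packets for classical groups. arXiv:1611.08421; \emph{Proc. Lond. Math. Soc.} 121:1083--1120, 2020.

\bibitem{L77} G. Lusztig. Irreducible representations of finite classical groups. \emph{Invent. Math.} 43:125--175, 1977.

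\bibitem{L78} G. Lusztig. \emph{Representations of finite Chevalley groups}. CBMS Regional Conf. Ser. Math. 39, 1978.

\bibitem{L84} G. Lusztig. \emph{Characters of reductive groups over a finite field}. Ann. of Math. Stud. 107, 1984.

\bibitem{L88} G. Lusztig. On the representations of reductive groups with disconnected centre. \emph{Ast\'erisque} 168:157--166, 1988.

\bibitem{MiS} M. Miyauchi and S. Stevens. Semisimple types for $p$-adic classical groups. \emph{Math. Ann.} 358:257--288, 2014.

\bibitem{Mo} C. M\oe glin. Paquets stables des s\'eries discr\`etes accessibles par endoscopie tordue; leur param\`etre de Langlands. \emph{Contemp. Math.} 614:295--336, 2014.

\bibitem{M91} L. Morris. Tamely ramified supercuspidal representations of classical groups, I. \emph{Ann. Sci. \'Ecole Norm. Sup.} 24:705--738, 1991.

\bibitem{M93} L. Morris. Tamely ramified intertwining algebras. \emph{Invent. Math.} 114:1--54, 1993.

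\bibitem{M99} L. Morris. Level zero $G$-types. \emph{Compositio Math.} 118:135--157, 1999.

\bibitem{MP} A. Moy and G. Prasad. Jacquet functors and unrefined minimal $K$-types. \emph{Comment. Math. Helv.} 71:98--121, 1996.

\bibitem{Oh} K. Ohara. On parameters of Hecke algebras for $p$-adic groups. arXiv:2505.16040.

\bibitem{Sil} A.~J. Silberger. Special representations of reductive $p$-adic groups are not integrable. \emph{Ann. of Math.} 111:571--587, 1980.

\bibitem{S} S. Stevens. The supercuspidal representations of $p$-adic classical groups. \emph{Invent. Math.} 172:289--352, 2008.

\end{thebibliography}
\end{document}
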